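\documentclass[11pt]{article}
\usepackage{amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{observation}{Observation}

\title{Flipping Degree-Constrained Non-crossing Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, on any $n$ points in general position and for every
$\Delta\ge 3$, the non-crossing spanning trees of maximum degree at most
$\Delta$ are connected by single edge exchanges that never violate the degree
bound. The number of exchanges is $O(n^2)$ for $\Delta=3,4$, $O(n\log n)$ for
$\Delta=5$, and at most $15n$ for $\Delta\ge 6$. The last bound is optimal up
to the constant. The one remaining case, $\Delta=2$, is the conjecture of Akl,
Islam and Meijer on spanning paths, which we do not settle. For paths we show
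that $4n$ exchanges suffice if degree three is permitted along the way.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $P$ be a set of $n$ points in the plane, no three collinear. We draw the
edges of a graph on $P$ as straight segments, and call the graph
{\em non-crossing} if two edges meet only at a common endpoint. A {\em flip}
replaces one edge of a non-crossing spanning tree by another, so that the
result is again a non-crossing spanning tree.

Let $\mathcal{T}_\Delta(P)$ be the graph whose nodes are the non-crossing
spanning trees on $P$ of maximum degree at most $\Delta$, two trees being
adjacent if they differ by a flip. The problem is to decide for which $\Delta$
this graph is connected on every point set. It is connected for $\Delta=n-1$,
where the degree bound is void \cite{AF}. For $\Delta=2$ the question has been
open since 2007 \cite{AIM}. In this paper we answer it for all $\Delta\ge3$.

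\medskip
\noindent{\bf Novelty.}\hspace{1em}
We show that $\mathcal{T}_\Delta(P)$ is connected for every $P$ and every
$\Delta\ge3$ (Theorem~\ref{thm:connected}), and that its diameter is linear
for $\Delta\ge6$ (Theorem~\ref{thm:diameter}). We know of no earlier
connectivity result on arbitrary point sets for any fixed $\Delta$. All our
flips are {\em compatible}: the inserted edge does not cross the deleted one.
We fall short of the best-known case, $\Delta=2$. There we obtain only a
version with one spare unit of degree (Theorem~\ref{thm:sweep}).

\medskip
\noindent{\bf Historical Perspective.}\hspace{1em}
Avis and Fukuda \cite{AF} connected any two non-crossing spanning trees by
$2n-4$ flips; see \cite{BKUV} for later work on this bound. Their sequence
passes through a star, so it cannot be used when degrees are bounded.

Akl, Islam and Meijer \cite{AIM} raised the question for paths and answered it
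for points in convex position. Connectivity for paths was later proved for
wheel sets and generalized double circles \cite{AKMOPV}, and for sets with two
convex layers \cite{KKR}, where Avril, Gerard and da Fonseca recently obtained
a quadratic bound \cite{AGF}. Anti\'c, Gamboa Quintero and Gli\v{s}i\'c
\cite{AGG} studied caterpillars, whose degrees are unbounded.

Degree bounds are a real obstacle in neighbouring problems. Flip graphs of
triangulations of point sets can be disconnected under any constant degree
bound \cite{AHO}. For spanning trees of an abstract graph, deciding
reachability under the bound three is PSPACE-complete \cite{BIK}.

\medskip
\noindent{\bf Related previous works.}\hspace{1em}
Our starting point is the method of Avis, Katoh, Ohsaki, Streinu and Tanigawa
\cite{AKOST} for non-crossing Laman frameworks. They place a framework in an
underlying triangulation. Inside it no crossing can occur, so the exchange
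property of a matroid supplies the flips. They point out that the same applies
to spanning trees.

Trees of bounded degree are not the bases of a matroid, and the exchange one
wants may be blocked at an endpoint. We keep the underlying non-crossing
graph, but build it in rounds, according to which vertices block. Within it we
use the chains of exchanges that F\"urer and Raghavachari \cite{FR} devised to
approximate minimum-degree spanning trees. Such chains get stuck only at a
small vertex set whose removal leaves many components, as in a theorem of Win
\cite{Win}. Our main observation is that the underlying graph can always be
extended so as to destroy such a set (Lemma~\ref{lem:visible}).

The proof of that lemma cuts reflex angles by rays, a standard device; see,
e.g., \cite{BHT,ABD}. Section~\ref{sec:algorithm} also uses the sweep of a
triangulation by monotone chains, as in Alvarez and Seidel \cite{AS}.

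\medskip
\noindent{\bf Motivating application.}\hspace{1em}
A joint of a planar structure, or a node of a planar network, accepts only a
few connections. Our results show that a local search which moves one
connection at a time can reach every feasible tree without leaving the
feasible set, provided that each node accepts at least three.

\section{Preliminaries}
\label{sec:prelim}

Let $L$ be a non-crossing spanning tree on a point set $Q\subseteq P$. A
{\em hull vertex} of $Q$ is a vertex of its convex hull. For a graph $G$ and a
vertex set $S$, we write $G[S]$ for the induced subgraph and $G-S$ for the
graph obtained by deleting $S$.

An {\em underlying graph} of $L$ is a non-crossing graph on $Q$ that contains
$L$. Exchanges in its graphic matroid are automatically flips.

\begin{fact}\label{fact:exchange}
Let $G$ be an underlying graph of $L$, let $xy$ be an edge of $G$ not in $L$,
and let $e$ be an edge on the path of $L$ from $x$ to $y$. Then $L-e+xy$ is
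obtained from $L$ by a compatible flip, and $G$ is an underlying graph of it.
\end{fact}

The forest $L-S$ has $1+\sum_{v\in S}(\deg_L v-1)-m$ components, where $m$ is
the number of edges of $L[S]$. For nonempty $S$ we have $m\le|S|-1$, which
gives the following.

\begin{fact}\label{fact:count}
If $S$ is nonempty, then $L-S$ has at least $2+\sum_{v\in S}(\deg_L v-2)$
components.
\end{fact}

A {\em capacity} assigns an integer $c(v)\ge2$ to each $v\in Q$. A tree
{\em respects} $c$ if $\deg v\le c(v)$ for all $v$, and $v$ is {\em saturated}
if equality holds. A sequence of flips respects $c$ if all its trees do.

\section{Degree-constrained Non-crossing Spanning Trees}
\label{sec:main}

Let $G$ be a non-crossing graph on $Q$ and let $S\subseteq Q$. We denote by
$V(G,S)$ the graph on $Q\setminus S$ whose edges are all the segments between
these points that cross no edge of $G$. It contains $G-S$.

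\begin{lemma}\label{lem:visible}
Suppose that $G[S]$ is a forest and that every vertex of $S$ has degree at
least two in $G$. Then $V(G,S)$ has at most $|S|+1$ components. If $S$
contains a hull vertex of $Q$, it has at most $|S|$ components.
\end{lemma}

\begin{proof}
Enclose $Q$ in the interior of a rectangle $B$. Take, one after another, the
vertices $v\in S$ at which two consecutive edges of $G$ form an angle larger
than $\pi$. The edges at such a vertex span a convex cone. Choose a direction
in the interior of the opposite cone, on no line through two points of $Q$.
Draw a segment from $v$ in this direction until it meets $G$, an earlier such
segment, or the boundary of $B$. We call this segment a {\em cut}. It splits
the large angle at $v$ into two angles smaller than $\pi$. If $S$ contains a
hull vertex, we take that vertex first. Its cut leaves the convex hull at once
and ends on the boundary of $B$.

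Let $A$ be the plane graph formed by $G$, the cuts and the boundary of $B$,
subdivided at the ends of the cuts. Inside $B$, angles larger than $\pi$ now
occur only at points of $Q\setminus S$. Suppose that two points of
$Q\setminus S$ lie on the boundary of one bounded face of $A$. A shortest path
between them within that face turns only at angles larger than $\pi$, and it
crosses no edge of $G$. It is therefore a path in $V(G,S)$.

Obtain $A'$ from $A$ by deleting the points of $Q\setminus S$ and the edges of
$A$ incident to them. Each deleted point lies in a bounded face of $A'$.
Consider a curve that joins two deleted points within one face of $A'$. It
passes from one face of $A$ to another only through a deleted edge or a
deleted point, and in either case the two faces have a deleted point on their
common boundary. By the previous paragraph, the two ends of the curve lie in
one component of $V(G,S)$. Hence the number of components of $V(G,S)$ is at
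most the number of bounded faces of $A'$, that is, its cycle rank.

Without the cuts, $A'$ consists of the boundary of $B$, a subdivision of the
forest $G[S]$, and the remains of the other edges of $G$. Each such remainder
is a path containing at most one vertex of $S$. So the cycle rank without the
cuts is one. Putting the cuts back in order raises it by at most one each,
and there are at most $|S|$ cuts. If $S$ contains a hull vertex, the first cut
joins the boundary of $B$ to a different component and does not raise the
rank.
\end{proof}

\begin{thm}\label{thm:connected}
There is a non-crossing spanning path $L^*$ on $P$ with the following
property. Every non-crossing spanning tree $L$ on $P$ can be transformed into
$L^*$ by fewer than $3n^2$ compatible flips, during which the degree of each
point $v$ stays at most $\max\{3,\deg_L v\}$. In particular,
$\mathcal{T}_\Delta(P)$ is connected for all $\Delta\ge3$.
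\end{thm}

The proof needs a way to lower the degree of a prescribed vertex. We first
construct the underlying graphs in which this is done.

\begin{defn}\label{def:rounds}
(Rounds) Let $L$ be a non-crossing spanning tree on $Q$ that respects a
capacity $c$. Put $G_0=L$, and let $S_0$ be the set of saturated vertices.
Round $j\ge1$ starts from $G=G_{j-1}$. As long as some edge of $V(G,S_{j-1})$
joins two different components of $G-S_{j-1}$, we add one such edge to $G$.
The resulting graph is $G_j$.

A vertex of $S_{j-1}$ is {\em released} in round $j$ if it lies on the path of
$L$ between the ends of an edge added in that round. The vertices of $S_{j-1}$
that are not released form $S_j$. The vertex sets of the components of $L-S_j$
are called {\em $j$-blocks}.
\end{defn}

Each $G_j$ is an underlying graph of $L$, and each $(j-1)$-block is contained
in a $j$-block. The path of $L$ between the ends of an edge added in round $j$
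avoids $S_j$. By induction, every edge of $G_j$ outside $L$ therefore has both
ends in one $j$-block, and the components of $G_j-S_j$ are the $j$-blocks.
Consequently, an edge added in round $j$ joins two different $(j-1)$-blocks.

The next two lemmas show that vertices are released quickly, and that a
released vertex can really give up an edge.

\begin{lemma}\label{lem:shrink}
If $j\ge1$ and $S_j$ is nonempty, then
\[
 2+\sum_{v\in S_j}(c(v)-2)\ \le\ |S_{j-1}|+1 .
\]
If $S_{j-1}$ contains a hull vertex of $Q$, the right-hand side can be
replaced by $|S_{j-1}|$.
\end{lemma}

\begin{lemma}\label{lem:release}
Let $K$ be a $j$-block and let $v\in K$. There is a sequence of at most
$\min\{2^j-1,\,|K|-1\}$ flips, starting from $L$ and respecting $c$, after
which $v$ is not saturated. It inserts and deletes only edges of $G_j[K]$.

If $v$ is released in round $j$, then only the last flip changes the edges at
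$v$. That flip deletes one of two edges at $v$, and we may choose which.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
By Fact~\ref{fact:count}, the left-hand side is at most the number of
$j$-blocks. Every $j$-block contains a vertex outside $S_{j-1}$, since a block
containing a vertex released in round $j$ also contains the ends of the edge
that released it. Every component of $G_j-S_{j-1}$ lies in a single $j$-block.
Thus there are at most as many $j$-blocks as components of $G_j-S_{j-1}$.

When round $j$ ends, these components have the same vertex sets as the
components of $V(G_j,S_{j-1})$. No edge added so far has an end in $S_{j-1}$,
so $G_j[S_{j-1}]=L[S_{j-1}]$ is a forest. The vertices of $S_{j-1}$ are
saturated in $L$, so their degrees are at least two. Lemma~\ref{lem:visible}
now gives both bounds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:release}]
We use induction on $j$. For $j=0$ the vertex $v$ is not saturated, and no
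flip is needed. If $j\ge1$ and $v\notin S_{j-1}$, we use the sequence for $v$
in its $(j-1)$-block.

Otherwise $v$ is released in round $j$ by an edge $xy$. The points $x$ and $y$
lie in different $(j-1)$-blocks $K_x$ and $K_y$, both contained in $K$. A flip
that deletes and inserts edges inside $K_x$ only replaces the subtree on $K_x$
by another subtree on $K_x$, and it changes no degree outside $K_x$. The same
holds for $K_y$. We can therefore perform the sequence for $x$ and then the
sequence for $y$. Afterwards neither $x$ nor $y$ is saturated.

The path of the current tree from $x$ to $y$ differs from that of $L$ only
inside $K_x$ and $K_y$. It lies in $K$, and it passes through $v$ by the same
two edges as before. We insert $xy$ and delete either of these two edges. By
Fact~\ref{fact:exchange} this is a flip. It respects $c$ and lowers the degree
of $v$. The total number of flips is at most $2(2^{j-1}-1)+1=2^j-1$, and also
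at most $(|K_x|-1)+(|K_y|-1)+1\le|K|-1$.
\end{proof}

\begin{lemma}\label{lem:hull}
Let $L$ respect $c$, where $c(v)\ge3$ for all $v\in Q$ with at most one
exception. Let $z$ be a saturated hull vertex of $Q$, and let $e$ be an edge
of $L$ at $z$. Then at most $|Q|-1$ compatible flips, respecting $c$ and
keeping $e$, lower the degree of $z$ by one.
\end{lemma}

\begin{proof}
As long as $z\in S_j$, Lemma~\ref{lem:shrink} gives
\[
 |S_j|+1\ \le\ 2+\sum_{v\in S_j}(c(v)-2)\ \le\ |S_{j-1}|.
\]
So the sets $S_j$ strictly decrease until $z$ is released. We then apply
Lemma~\ref{lem:release} to $z$ and, in the last flip, delete an edge other
than $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Fix a hull vertex $p_1$ of $P$ and put $Q_1=P$. For $i<n$, let $p_{i+1}$ be
the clockwise neighbour of $p_i$ on the convex hull of $Q_i$, and put
$Q_{i+1}=Q_i\setminus\{p_i\}$. Let $L^*$ be the path $p_1p_2\cdots p_n$. The
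edge $p_ip_{i+1}$ meets the convex hull of $Q_{i+1}$ only in $p_{i+1}$. Hence
$L^*$ is non-crossing, and no segment within $Q_i$ crosses the path
$p_1\cdots p_i$.

First apply Lemma~\ref{lem:hull} to $z=p_1$ until its degree is at most two,
each time with $c(v)$ equal to the maximum of $3$ and the current degree of
$v$. This establishes the following condition for $i=1$.
\begin{quote}
$(*)$ The current tree consists of the path $p_1\cdots p_i$ and a spanning
tree $L_i$ on $Q_i$, in which $p_i$ has degree at most two.
\end{quote}
Assume $(*)$ for some $i\le n-2$, and write $r=p_i$ and $s=p_{i+1}$. We perform
three steps on $L_i$. Whenever we apply Lemma~\ref{lem:hull}, we take $Q=Q_i$
and $c(r)=2$. For $v\ne r$ we take $c(v)$ to be the maximum of $3$ and the
current degree of $v$.
\begin{itemize}
\item[(a)] While $s$ has degree at least three, apply Lemma~\ref{lem:hull} to
$z=s$.
\item[(b)] If $rs$ is absent, insert it and delete the other edge at $r$ of
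the cycle it closes. This is a compatible flip, because $rs$ is a hull edge of
$Q_i$. Now $r$ has degree at most two and $s$ has degree at most three.
\item[(c)] If $r$ has degree two, apply Lemma~\ref{lem:hull} to $z=r$ with
$e=rs$. Here $c(s)=3$.
\end{itemize}
After these steps $r$ is a leaf of $L_i$ attached to $s$, and $s$ has at most
two other edges. So $(*)$ holds for $i+1$. For $i=n-1$ the tree is $L^*$.

Counting the edge $p_{i-1}p_i$, the point $r$ has degree at most three during
these steps. No other degree is ever raised above the maximum of $3$ and its
previous value. This proves the bound on the degrees.

For each point $v$, Lemma~\ref{lem:hull} is applied with $z=v$ at most
$\max\{3,\deg_L v\}-2$ times initially or in step (a), and at most once in
step (c). The total is at most $\sum_v(\deg_L v+1)=3n-2$. Together with step
(b), we use at most $(3n-1)(n-1)<3n^2$ flips.

Finally, flips are reversible, so any two trees of $\mathcal{T}_\Delta(P)$ are
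connected through $L^*$.
\end{proof}

\section{Algorithm}
\label{sec:algorithm}

For larger $\Delta$ there is a faster route. We first create one spare unit of
degree at every vertex, and then sweep an underlying triangulation. Rotate the
plane so that the $x$-coordinates of the points are distinct. For
$S\subseteq P$, let $X(S)$ be the path that visits $S$ from left to right. The
procedure is shown in Fig.~\ref{fig:algorithm}.

\begin{figure}[ht]
\hrule\smallskip
{\bf Algorithm} Flipping $L\in\mathcal{T}_\Delta(P)$ to $X(P)$, for
$\Delta\ge5$.
\smallskip\hrule
\begin{enumerate}
\item While $L$ has a vertex of degree $\Delta$:
 \begin{enumerate}
 \item put $c(v)=\max\{\Delta-1,\deg_L v\}$ for all $v$;
 \item run the rounds of Definition~\ref{def:rounds} until a vertex $z$ of
 degree $\Delta$ is released;
 \item update $L$ by the flips of Lemma~\ref{lem:release} for $z$.
 \end{enumerate}
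\item Transform $L$ into $X(P)$ by the sweep of Theorem~\ref{thm:sweep}.
\end{enumerate}
\hrule
\caption{The algorithm for $\Delta\ge5$.}
\label{fig:algorithm}
\end{figure}

We analyse the sweep first. Let $T$ be a triangulation of $P$. A {\em chain}
is an $x$-monotone path in $T$ from the leftmost to the rightmost point. The
following is known \cite{AS}; we include the short proof.

\begin{observation}\label{obs:chain}
If a chain $C$ is not the upper hull of $P$, then some triangle of $T$ has its
entire lower boundary, consisting of one or two sides, on $C$.
\end{observation}

\begin{proof}
Take a maximal run of consecutive edges of $C$ that are not on the upper hull.
Each has a triangle above it. If the apex of one such triangle lies between
the ends of its edge in $x$-order, we are done. Otherwise each triangle leans
left or right. A triangle that leans past an end of its edge contains, in its
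interior, the points just above that end. Both ends of the run are on the
upper hull, so the first triangle leans right and the last one leans left.
Hence there are consecutive edges $uv$ and $vw$ whose triangles both lean past
$v$. The two triangles overlap, so both are the triangle $uvw$.
\end{proof}

\begin{thm}\label{thm:sweep}
Every non-crossing spanning tree $L$ on $P$ can be transformed into $X(P)$ by
fewer than $2n$ compatible flips, during which the degree of each point $v$
stays at most $\deg_L v+1$. In particular, any two non-crossing spanning paths
are joined by fewer than $4n$ flips in $\mathcal{T}_3(P)$.
\end{thm}

\begin{proof}
Let $T$ be a triangulation containing $L$, for instance the $L$-constrained
Delaunay triangulation used in \cite{AKOST}. Root $L$ at the leftmost point.
For a set $S$ containing the root, let $L(S)$ consist of $X(S)$ and of the
edges that join the points outside $S$ to their parents in $L$. This is a
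spanning tree. It equals $L$ when $S$ contains only the root, and $X(P)$ when
$S=P$.

A point of $S$ other than the root has lost its parent edge and gained at most
two edges of $X(S)$. The root has gained at most one edge. So $L(S)$ satisfies
the bound on the degrees. We add the points to $S$ one at a time, using at
most two flips for each.

We begin with the vertices of the lower hull, from left to right. To add such
a vertex $w$, replace its parent edge by the hull edge that joins it to the
previous one, unless these two edges coincide. A hull edge crosses nothing.

From then on we keep a chain $C$, initially the lower hull, such that $S$ is
the set of points on or below $C$. By Observation~\ref{obs:chain}, we can move
$C$ across one triangle at a time until it is the upper hull. If the triangle
has two lower sides, $S$ does not change. If it has one, then $S$ gains the
apex $w$. In that case let $C'$ be the new chain, and let $s$ and $s'$ be the
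points of $S$ immediately before and after $w$ in $x$-order.

We claim that $L(S)$ together with $sw$ and $ws'$ is non-crossing. All
vertices of $C$ belong to $S$, so $X(S)$ lies on or below $C$. For the same
reason $sw$ and $ws'$ lie on or below $C'$. The remaining edges of $L(S)$ are
edges of $T$ with an end above $C$, so they lie on or above $C'$. Finally, the
only edge of $X(S)$ over the $x$-interval between $s$ and $s'$ is $ss'$, and
it shares an end with each of $sw$ and $ws'$. This proves the claim, and
Fact~\ref{fact:exchange} applies.

Deleting $ss'$ splits $L(S)$ into two components. By symmetry, suppose that
$w$ is in the component of $s$. Replace $ss'$ by $ws'$. Then, unless $s$ is
the parent of $w$, replace the parent edge of $w$ by $sw$. This is a flip,
because the tree path from $w$ to $s$ begins with that parent edge. The result
is $L(S\cup\{w\})$. In the intermediate tree, $w$ has degree at most
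$\deg_L w+1$, and no other degree is larger than in $L(S)$.
\end{proof}

\begin{thm}\label{thm:diameter}
The diameter of $\mathcal{T}_\Delta(P)$ is less than $6n^2$ for $\Delta=3,4$,
is $O(n\log n)$ for $\Delta=5$, and is at most $15n$ for $\Delta\ge6$. For
points in convex position it is at least $n-3$, for every $\Delta\ge2$.
\end{thm}

\begin{proof}
The first bound follows from Theorem~\ref{thm:connected}. Let $\Delta\ge5$,
and consider an iteration of Step~1 that starts with $k\ge1$ vertices of
degree $\Delta$. As long as none of them has been released, they all belong to
$S_j$. Since $c(v)\ge\Delta-1$ for all $v$, Lemma~\ref{lem:shrink} gives
\[
 (\Delta-3)\,|S_j|<|S_{j-1}|.
\]
So one of them is released in some round $\rho$, where
\[
 k\ \le\ |S_{\rho-1}|\ \le\ n/(\Delta-3)^{\rho-1}.
\]
Put $\alpha=\log 2/\log(\Delta-3)$. By Lemma~\ref{lem:release}, the iteration
uses fewer than $2^\rho\le2(n/k)^\alpha$ flips. These flips respect $c$. They
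therefore stay in $\mathcal{T}_\Delta(P)$ and create no new vertex of degree
$\Delta$, so $k$ decreases.

Step~1 thus uses at most $\sum_{k=1}^n2(n/k)^\alpha$ flips. For $\Delta=5$ we
have $\alpha=1$, and the sum is $O(n\log n)$. For $\Delta\ge6$ we have
$\alpha\le\log2/\log3<0.631$, and the sum is at most $2n/(1-\alpha)<5.5n$.

After Step~1 all degrees are at most $\Delta-1$. By Theorem~\ref{thm:sweep},
Step~2 stays in $\mathcal{T}_\Delta(P)$ and uses fewer than $2n$ flips.
Joining two trees through $X(P)$ gives the upper bounds.

For the lower bound, take points in convex position, a spanning path along the
hull, and a zigzag spanning path. The zigzag has only two hull edges, and each
flip inserts a single edge.
\end{proof}

All the flip sequences above can be computed in polynomial time. Indeed, each
edge added in Definition~\ref{def:rounds} can be found by testing all pairs of
points, and the proof of Lemma~\ref{lem:release} is a recursion with one call
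for each flip.

\section{Conclusions}

Non-crossing spanning trees remain connected under flips when their degrees
are bounded by any $\Delta\ge3$, and the worst-case diameter is $\Theta(n)$
once $\Delta\ge6$. Theorem~\ref{thm:connected} also covers bounds that vary
from point to point, as long as each is at least three.

Two questions remain. The first is whether the diameter is linear for
$\Delta=3,4,5$. The second is the conjecture for $\Delta=2$. Our method does
not reach it: when all capacities equal two, the left-hand side in
Lemma~\ref{lem:shrink} no longer grows with $|S_j|$, and nothing forces a
vertex to be released.

\end{document}
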